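\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Infinite dimensional Hopf algebras and $3$-manifolds]{The Heisenberg double of infinite dimensional Hopf algebras and invariants of rational homology $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

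\begin{document}

\begin{abstract}
We extend the $3$-manifold invariant of Mihalache, Suzuki and Terashima to infinite dimensional Hopf algebras. The Hopf algebra may be any deformation of a cocentral extension of $U(\mathfrak g)$, with $\dim\mathfrak g<\infty$, by a finite dimensional Hopf algebra. For example, it may be a quantization of any finite dimensional Lie bialgebra. It need not be involutory, unimodular or counimodular. The state sum of a normal o-graph is then infinite. We show that its generating series is rational at each order of the deformation parameter, and that the value at $1$ is an invariant of framed rational homology $3$-spheres. For a quantized enveloping algebra this value exists for no other closed $3$-manifold. For the quantum Borel subalgebra of any simple Lie algebra and any rational homology $3$-sphere $M$, the invariants at all roots of unity are the expansions of a single element of the cyclotomic completion of $\Z[1/|H_1(M)|][q]$.
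\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By the work of S. Baaj and G. Skandalis \cite{BS} and of R.M. Kashaev \cite{Ka}, the canonical element $T$ of the Heisenberg double of a Hopf algebra $H$ solves the pentagon equation
\[
T_{12}T_{13}T_{23}=T_{23}T_{12}.
\]
S.M. Mihalache, S. Suzuki and Y. Terashima \cite{MST1} placed $T^{\pm1}$ on the tetrahedra of a branched ideal triangulation, encoded by a closed normal o-graph $\Gamma$, and took a trace $Z(\Gamma;H)$. Their main theorem states that this is an invariant of closed oriented $3$-manifolds if $H$ is finite dimensional, involutory, unimodular and counimodular. In \cite{MST2} they dropped the last three conditions and obtained an invariant of framed rational homology $3$-spheres. Finite dimensionality is needed in both papers for the trace to exist, and \cite{MST2} asks for an extension to the infinite dimensional quantum Borel subalgebra. Here we remove this remaining condition for a large class of Hopf algebras, which we call \emph{almost classical}.

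In characteristic zero, a Hopf algebra $H$ over $\K[[\hbar]]$ is almost classical if $H/\hbar H$ has a cocentral surjection, with finite dimensional Hopf kernel $u$, onto the enveloping algebra of a Lie algebra of finite dimension $n$. The case $n=0$ contains all finite dimensional Hopf algebras, and the case $u=\K$ consists of all quantized enveloping algebras of finite dimensional Lie bialgebras. Quantum Borel subalgebras with divided powers, expanded at a root of unity, lie in between. We record the degree of the label of each edge $e$ by a variable $t_e$, which turns the divergent state sum into a formal power series. We prove that this series is rational modulo every power of $\hbar$. Its denominator is a power of a determinant whose value at $t_e=1$ is $\delta=\pm|H_1(M)|$. For a framed rational homology sphere $M$ we can therefore set $t_e=1$, and the main theorem (Theorem \ref{main}) says that the result
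\[
Z(\Gamma;H)=\delta^{-n}Z(\Gamma;u)+O(\hbar)\ \in\K[[\hbar]]
\]
is an invariant. The restriction on $M$ is sharp: for a quantized enveloping algebra, the series has a pole at $t_e=1$ whenever $b_1(M)>0$.

The only topological input is the calculus of R. Benedetti and C. Petronio \cite{BP}, in the form given in \cite{MST2}. Our work is algebraic. We show that in a basis of ordered monomials the structure maps of $H^*$ are differential operators followed by substitutions, and we compute the trace of such an operator by the Lagrange--Good formula. Related ideas are known for knots. V. Huynh and T.T.Q. L\^e \cite{HuL} summed a state sum for the Kashaev invariant by a quantum MacMahon master theorem, and D. Bar-Natan and R. van der Veen \cite{BV} treat the structure maps of a quantum group as perturbed Gaussians.

Our main example is the quantum Borel subalgebra of a simple Lie algebra $\mathfrak g$. It gives one power series for each root of unity $\zeta$, whose constant term is, up to a power of $\delta$, the invariant of the small quantum Borel subalgebra at $\zeta$. We show that all these series come from one element of the cyclotomic completion of $\Z[1/|H_1(M)|][q]$ (Theorem \ref{unified}). This holds for every $\mathfrak g$ and every rational homology sphere, and the order of $\zeta$ need not be prime to $|H_1(M)|$. For the Witten--Reshetikhin--Turaev invariants, statements of this kind were proved using surgery by K. Habiro \cite{Ha2} and Habiro and L\^e \cite{HL} for integral homology spheres, and by A. Beliakova, I. B\"uhler and L\^e \cite{BBL} for rational homology spheres when $\mathfrak g=\mathfrak{sl}_2$. We do not prove that our invariants agree with those, or with evaluations of the LMO invariant \cite{LMO}, and we do not determine their dependence on the framing.

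Section \ref{sec:hopf} introduces almost classical Hopf algebras, and Section \ref{sec:graph} collects what we need about o-graphs and tensor networks. The invariant is defined in Section \ref{sec:inv}. In Section \ref{sec:main} we state the main theorem and reduce it to two propositions, which are proved in Section \ref{sec:diff}. Section \ref{sec:borel} treats the quantum Borel subalgebra.

\section{Hopf algebra and Heisenberg double}\label{sec:hopf}

\subsection{Almost classical Hopf algebra}
Let $\K$ be any field. Hopf algebras over $\K[[\hbar]]$ are topologically free, and their tensor products are $\hbar$-adically completed. Thus $H_m=H/\hbar^mH$ is an ordinary Hopf algebra, free over $R_m=\K[\hbar]/(\hbar^m)$. A Hopf algebra over $\K$ is regarded as one over $\K[[\hbar]]$ by extension of scalars. The structure maps are $\mathsf M,1,\Delta,\epsilon,S$, and $\Delta(a)=a_{(1)}\otimes a_{(2)}$. Duals are full duals, with the topology of pointwise convergence.

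\begin{defi}
An \emph{almost classical Hopf algebra of growth $n$} is a Hopf algebra $H$ over $\K[[\hbar]]$ together with a surjective Hopf algebra map $\pi\colon H_1\to C$ such that:
\begin{description}
\item[A1] $\cO:=C^*$ is isomorphic to $\K[[x_1,\dots,x_n]]$ as a topological algebra;
\item[A2] $\pi$ is cocentral, that is, $\pi(a_{(1)})\otimes a_{(2)}=\pi(a_{(2)})\otimes a_{(1)}$ for $a\in H_1$;
\item[A3] the \emph{kernel} $u=\{a\in H_1\mid \pi(a_{(1)})\otimes a_{(2)}=1\otimes a\}$ is finite dimensional.
\end{description}
\end{defi}

In characteristic zero, \textbf{A1} means that $C=U(\mathfrak g)$ for a Lie algebra $\mathfrak g$ of dimension $n$. Nothing is required of the deformation $H$ of $H_1$.

\begin{ex}
A finite dimensional Hopf algebra is almost classical with $C=\K$. A \emph{quantized enveloping algebra}, by which we mean that $\operatorname{char}\K=0$ and $H_1=U(\mathfrak g)$ with $0<\dim\mathfrak g<\infty$, is almost classical with $\pi=\id$ and $u=\K$. The same holds in any characteristic for every deformation of the distribution algebra of a smooth algebraic group. Tensor products of almost classical Hopf algebras are almost classical.
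\end{ex}

\subsection{Heisenberg double}
The Heisenberg double $H^*\otimes H$ acts on the \emph{Fock space} $H^*$ by $(f\otimes a)\triangleright g=f\cdot(a\rightharpoonup g)$, where $(a\rightharpoonup g)(b)=g(ba)$. For a basis $\{e_i\}$ of $H$, the canonical element $T=\sum_i(\epsilon\otimes e_i)\otimes(e^i\otimes1)$ is now an infinite sum. Its action on $(H\otimes H)^*$ still makes sense: it is the transpose of the invertible map
\begin{equation}\label{eq:W}
W(a\otimes b)=ab_{(1)}\otimes b_{(2)},\qquad W^{-1}(a\otimes b)=aS(b_{(1)})\otimes b_{(2)}.
\end{equation}
What is lost in infinite dimension is the character of the Fock space.

From now on $H$ is almost classical. We regard $\cO$ as a subalgebra of $H_1^*$, which is central by \textbf{A2}. Let $\m$ be its maximal ideal, and put $\rho=\dim u$.

\begin{lem}\label{free}
The kernel $u$ is a Hopf subalgebra of $H_1$, and $u^*=H_1^*/\m H_1^*$. Any lift of a basis of $u^*$ is a basis of $H_1^*$ over $\cO$. The antipode of $H$ is bijective.
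\end{lem}

\begin{proof}
The ideal $\m H_1^*=\sum x_iH_1^*$ is the image of the transpose of a linear map $H_1\to H_1^n$, so it is closed. It is a Hopf ideal, and its annihilator is $u$. This gives the first assertion. Each element of $H_1$ is annihilated by $\m^kH_1^*$ for large $k$. Hence, by successive approximation, a lift of a basis of $u^*$ generates $H_1^*$ over $\cO$.

The bijection $W^*(f\otimes g)=\Delta(f)(1\otimes g)$ of $(H_1\otimes H_1)^*$ restricts to an algebra automorphism of $\cO\widehat\otimes\cO=\K[[x',x'']]$, and is semilinear over it. Since $(\epsilon\otimes\id)W^*$ is the multiplication, this automorphism sends the ideal $(x'-x'')$ to $(x')$. Passing to the quotients, we get an $\cO$-linear isomorphism
\[
H_1^*\otimes_{\cO}H_1^*\cong u^*\otimes H_1^*.
\]
The rank of $H_1^*$ over the domain $\cO$ is positive, so it equals $\rho$. The $\rho$ generators therefore form a basis.

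Finally, $S^*$ is semilinear over the antipode of $\cO$, which is involutive. It is bijective modulo $\m$ because $u$ is finite dimensional. Hence $S$ is bijective on $H_1$, and so on $H$.
\end{proof}

\subsection{Monomial basis}
Choose coordinates $x_1,\dots,x_n$ of $\cO$ and lifts $X_1,\dots,X_n\in H^*$. Choose also $b_1,\dots,b_\rho\in H^*$ lifting a basis of $u^*$. For $\beta\in\Z_{\ge0}^n$ put $X^\beta=X_1^{\beta_1}\cdots X_n^{\beta_n}$ and $|\beta|=\sum\beta_i$.

\begin{lem}
There is a unique topological basis $\{e_{\beta,s}\}$ of $H$ dual to $\{X^\beta b_s\}$.
\end{lem}

\begin{proof}
Let $f\in H^*$ act on $H_m$ by $a\mapsto a_{(1)}f(a_{(2)})$. Given $a$, all sufficiently long words in the $X_i$ send $a$ into $\hbar H_m$. Repeating this $m$ times, we see that all sufficiently long words kill $a$. Hence $a\mapsto((X^\beta b_s)(a))_{\beta,s}$ maps $H_m$ to the direct sum $\bigoplus_{\beta,s}R_m$. For $m=1$ the transpose of this map is bijective by Lemma \ref{free}. Both modules are free and $\hbar$ is nilpotent, so the map is bijective for every $m$.
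\end{proof}

We call $\{e_{\beta,s}\}$ a \emph{monomial basis} of $H$.

\section{Normal o-graph and tensor network}\label{sec:graph}

\begin{defi}
A \emph{closed network} $N$ is a finite oriented graph in which each vertex is labeled by one of $\mathsf M,1,\Delta,\epsilon,S,S^{-1},\id$ and has the corresponding ordered incoming and outgoing edges. Two closed networks are \emph{equivalent} if they are related by a sequence of the following moves and their inverses:
\begin{description}
\item[E1] subdividing an edge by a vertex $\id$;
\item[E2] replacing one side of a Hopf algebra axiom, or of $SS^{-1}=\id$ or $S^{-1}S=\id$, by the other side.
\end{description}
\end{defi}

Let $\cE$ be the set of edges of $N$. We define an $\cE\times\cE$ matrix $A=A_N$ as follows. If $e'$ ends at the vertex where $e$ starts, then $A_{ee'}=-1$ when this vertex is $S^{\pm1}$, and $A_{ee'}=1$ otherwise. All other entries are zero. With $t=\operatorname{diag}(t_e)_{e\in\cE}$, put
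\[
D_N(t)=\det(1-tA)\in\Z[t_e\mid e\in\cE],\qquad \delta_N=\det(1-A).
\]

A closed normal o-graph \cite{BP} is an oriented virtual knot diagram which encodes a branched ideal triangulation of a punctured closed oriented $3$-manifold $M$, with one tetrahedron for each crossing; see also \cite{GKS}. A \emph{framed integral normal o-graph} \cite{MST2} carries in addition integer weights on its edges, which encode a framing $\sigma$ of $M$. Every closed framed $3$-manifold arises in this way. To such a graph $\Gamma$, \cite{MST2} attaches a closed network $N(\Gamma)$. Each crossing is replaced by the network of the canonical element or its inverse, as in \eqref{eq:W}, and each weighted edge by an even power of $S$. For finite dimensional $H$, the scalar $Z(\Gamma;H)$ is the contraction of $N(\Gamma)$. If $S^2=\id$, it is the scalar defined in \cite{MST1}. We use only the following two properties of $N(\Gamma)$.

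\begin{prop}[\cite{MST2}]\label{calculus}
If $\Gamma$ and $\Gamma'$ represent the same framed rational homology $3$-sphere, then $N(\Gamma)$ and $N(\Gamma')$ are equivalent.
\end{prop}

\begin{proof}
By \cite[Section 4]{MST2}, the two graphs are related by Reidemeister type moves, integral 0-2 moves, integral MP-moves and H-moves. By \cite[Section 3]{MST2}, these moves preserve the value of the network for every Hopf monoid in a symmetric pivotal category with trivial twists. Apply this to the universal Hopf monoid, in the spirit of G. Kuperberg \cite{Ku}. It lives in the rigid symmetric category whose objects are sequences of signs and whose morphisms are networks with legs, modulo \textbf{E1} and \textbf{E2}. There the value of a closed network is its equivalence class.
\end{proof}

\begin{lem}\label{homology}
We have $\delta_{N(\Gamma)}=\pm|H_1(M)|$ if $H_1(M)=H_1(M;\Z)$ is finite, and $\delta_{N(\Gamma)}=0$ otherwise.
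\end{lem}

\begin{proof}
For the group algebra of $\Z/k$, the contraction of $N(\Gamma)$ counts the solutions of $v=Av$ in $(\Z/k)^\cE$. By \cite[Section 7.2]{MST1} it also equals $|\Hom(\pi_1M,\Z/k)|$. So the finitely generated abelian groups $\operatorname{coker}(1-A^{T})$ and $H_1(M)$ have the same number of homomorphisms to $\Z/k$ for every $k$. They are therefore isomorphic.
\end{proof}

\section{Invariant}\label{sec:inv}
Let $R$ be a commutative ring and $t$ a finite set of variables. We call $Y\in R[[t]]$ \emph{summable} if there is $P\in R[t]$ such that $PY$ is a polynomial and $P(1)$ is a unit. Here $P(1)$ means that every variable is set to $1$. The \emph{sum} of $Y$ is $(PY)(1)/P(1)$. It does not depend on $P$, since $P'\cdot(PY)=P\cdot(P'Y)$. It is linear in $Y$ and commutes with ring maps $R\to R'$. A series over $\K[[\hbar]]$ is called summable if it is summable modulo every $\hbar^m$, and its sum then lies in $\K[[\hbar]]$.

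Fix a monomial basis of $H$. A \emph{state} of a closed network $N$ assigns a basis vector $e_{\beta_e,s_e}$ to each edge $e$. Its \emph{weight} is the product, over all vertices, of the corresponding structure constants of $H$. The \emph{state series} is
\[
Z_N(t)=\sum_{\text{states}}\text{weight}\cdot\prod_{e\in\cE}t_e^{|\beta_e|}\ \in\K[[\hbar]][[t]].
\]
Each coefficient is a finite sum.

\begin{defi}
If $Z_N(t)$ is summable, we denote its sum by $Z(N;H)$. We put $Z(\Gamma;H)=Z(N(\Gamma);H)$.
\end{defi}

For $n=0$ the series is a constant, and we recover the scalar of \cite{MST1,MST2} for every $\Gamma$.

\begin{ex}
Let $H=\mathbb Q[z]$ with $z$ primitive, and take the basis $z^k/k!$. In \cite{MST1}, the invariants of $S^3$ and $\mathbb RP^3$ are found to be $\tr(\mathsf M^{\mathrm{op}}\circ\Delta)$ and $\tr(S)$. The state series of these two networks are
\[
\sum_{a,b\geq0}\binom{a+b}{a}t_0^{a+b}t_1^at_2^b=\frac1{1-t_0(t_1+t_2)},\qquad \sum_{k\ge0}(-t)^k=\frac1{1+t}.
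\]
Their sums are $-1$ and $1/2$.
\end{ex}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{main}
Let $H$ be an almost classical Hopf algebra over $\K[[\hbar]]$, of growth $n$ and with kernel $u$. Let $\Gamma$ be a framed integral normal o-graph of a closed framed $3$-manifold $(M,\sigma)$ such that $|H_1(M)|$ is finite and nonzero in $\K$. Then $Z(\Gamma;H)\in\K[[\hbar]]$ exists, does not depend on the monomial basis, and is an invariant $Z(M,\sigma;H)$ of $(M,\sigma)$. Moreover, $\delta=\delta_{N(\Gamma)}=\pm|H_1(M)|$ is an invariant of $(M,\sigma)$, and
\[
Z(M,\sigma;H)\equiv\delta^{-n}Z(M,\sigma;u)\pmod\hbar.
\]
\end{thm}

The key step is the rationality of the state series. We state it in a refined form, which is needed in Section \ref{sec:borel}. Take variables $\mathbf t=(t_{e,i})$ for $e\in\cE$ and $1\le i\le n$. For $s=(s_e)_{e\in\cE}$, let $Z_{N,s}(\mathbf t)$ be the sum of $\text{weight}\cdot\prod t_{e,i}^{\beta_{e,i}}$ over the states with the given indices $s_e$. Put
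\[
\mathbf D_N(\mathbf t)=\prod_{i=1}^nD_N\bigl((t_{e,i})_{e\in\cE}\bigr).
\]

\begin{prop}\label{rational}
Let $N$ be any closed network. For each $m$ there is $k$ such that $\mathbf D_N^{\,k}Z_{N,s}$ is a polynomial modulo $\hbar^m$ for all $s$. Moreover,
\[
\sum_sZ_{N,s}(\mathbf t)\equiv Z(N;u)/\mathbf D_N(\mathbf t)\pmod\hbar.
\]
\end{prop}

The proof is given in Section \ref{sec:diff}. We also need a simple observation, in which different edges may carry different monomial bases.

\begin{lem}\label{specialize}
Suppose that $\cE'\subset\cE$ contains no oriented cycle. Then, modulo $\hbar^m$, we may set $t_e=1$ for $e\in\cE'$ in $Z_N(t)$. The result is the state series of the network in which the vertices are composed, as linear maps, along the edges of $\cE'$. If $Z_N(t)$ is summable, then so is the result, with the same sum.
\end{lem}

\begin{proof}
A structure map of $H_m$ sends a tensor product of basis vectors to a finite linear combination of such. Fix the labels outside $\cE'$, and go through $\cE'$ in an order compatible with the orientation. We see that only finitely many labelings of $\cE'$ have nonzero weight, and summing over them is matrix multiplication. Thus $Z_N(t)$ lies in $R_m[t_e\mid e\in\cE'][[t_e\mid e\notin\cE']]$. On this ring the specialization is a ring homomorphism, and we apply it to the product $PZ_N$.
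\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Existence.} Let $N$ be a closed network with $\delta_N\ne0$ in $\K$. Setting $t_{e,i}=t_e$ in Proposition \ref{rational}, we see that $Z_N(t)$ is summable, and that its sum is $\delta_N^{-n}Z(N;u)$ modulo $\hbar$. By Lemma \ref{homology} this applies to $N(\Gamma)$.

\smallskip\noindent
\textbf{Invariance under the moves.} The move \textbf{E1} replaces a variable $t_e$ by a product $t_{e'}t_{e''}$, both in $Z_N$ and in $D_N$. It therefore preserves $\delta_N$ and the sum.

Let $N$ and $N'$ differ by \textbf{E2}. Neither side of an axiom contains an oriented cycle, and the two sides define the same linear map. By Lemma \ref{specialize}, $Z_N$ and $Z_{N'}$ become equal when the variables of the inner edges of the two sides are set to $1$. Apply this first to $\mathbb Q[z]$, for which $D_NZ_N=1$ by Proposition \ref{rational}. We find that $D_N$ and $D_{N'}$ also become equal, so $\delta_N=\delta_{N'}$. If this integer is nonzero in $\K$, then both state series for $H$ are summable, and they have the same sum by Lemma \ref{specialize}.

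Hence all networks equivalent to $N(\Gamma)$ have the same $\delta$ and the same sum. Proposition \ref{calculus} gives the invariance.

\smallskip\noindent
\textbf{Independence of the basis.} This is Proposition \ref{basis} below.
\end{proof}

The condition on $M$ cannot be weakened.

\begin{prop}
Let $H$ be a quantized enveloping algebra, and let $\Gamma$ represent $M$. Then the state series of $N(\Gamma)$ is summable if and only if $b_1(M)=0$.
\end{prop}

\begin{proof}
One direction is in Theorem \ref{main}. Modulo $\hbar$ the series is $D_N^{-n}$, where $N=N(\Gamma)$ and $n>0$. If $PD_N^{-n}$ is a polynomial, then $D_N$ divides $P$. When $b_1(M)>0$, Lemma \ref{homology} then gives $P(1)=0$.
\end{proof}

\begin{rem}
Summability also fails without \textbf{A2}. Let $H=\mathbb Q[z]\oplus\mathbb Q[z]$ be the coordinate ring of the group of maps $w\mapsto\pm w+z$, and let $\pi$ be restriction to the translations. Then \textbf{A1} and \textbf{A3} hold. The network $\tr(S)$ has $\delta=2$, but every reflection is its own inverse, so the trace of $S$ graded by the degree in $z$ is $1/(1+t)+1/(1-t)$.
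\end{rem}

\begin{rem}
As noted in \cite{MST2}, each spin structure has a canonical framing \cite{KM}. Summing $Z(M,\sigma;H)$ over these finitely many framings gives an invariant of the oriented manifold $M$. There is only one term if $|H_1(M)|$ is odd.
\end{rem}

\section{Differential operator approach}\label{sec:diff}
Throughout this section we work modulo $\hbar^m$ and write $R=R_m$.

\subsection{Differential operator}
Let $P=R[[x_1,\dots,x_p]]$ and $P'=R[[x'_1,\dots,x'_{p'}]]$, where $p,p'\geq0$. Define $\partial^{(\alpha)}x^\beta=\binom\beta\alpha x^{\beta-\alpha}$. Let $\varphi=(\varphi_1,\dots,\varphi_p)$ be a tuple in $\K[[x']]$ without constant terms. We say that $f\colon P\to P'$ is \emph{differential along $\varphi$} if it is a finite sum
\[
f(g)=\sum_\alpha a_\alpha\cdot(\partial^{(\alpha)}g)(\varphi),\qquad a_\alpha\in P'.
\]
Equivalently, $f$ is continuous and $f(x^\beta)=\sum_\alpha\binom\beta\alpha a_\alpha\varphi^{\beta-\alpha}$. The largest $|\alpha|$ which occurs is the \emph{order} of $f$. A map $P^\rho\to P'^{\rho'}$ is differential along $\varphi$ if all its matrix entries are. If $P=P'$ and $\varphi=x$, we simply call it a \emph{differential operator}.

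By the Leibniz and chain rules, composition with a differential operator, on either side, preserves being differential along $\varphi$. A completed tensor product of maps which are differential along $\varphi$ and $\psi$ is differential along $(\varphi,\psi)$.

\begin{lem}\label{power}
Let $L_1,\dots,L_p,G_1,\dots,G_p$ be differential operators on $P'^{\rho'}$, and let $w\in P'^{\rho'}$. Suppose that $L_j$ is multiplication by $\varphi_j$ modulo $\hbar$. Then
\[
x^\beta\longmapsto G_1L_1^{\beta_1}\cdots G_pL_p^{\beta_p}w
\]
defines a map $P\to P'^{\rho'}$ which is differential along $\varphi$.
\end{lem}

\begin{proof}
For a differential operator $G$, put
\[
\Theta(G)=GL_1-\varphi_1G=[G,\varphi_1]+G(L_1-\varphi_1).
\]
Right multiplication by $L_1$ commutes with left multiplication by $\varphi_1$, so
\begin{equation}\label{eq:power}
L_1^k=\sum_j\binom kj\varphi_1^{k-j}\,\Theta^j(1).
\end{equation}
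The first summand of $\Theta$ lowers the order and kills operators of order zero. The second raises the order by a bounded amount and is divisible by $\hbar$, so it occurs at most $m-1$ times in a nonzero term of $\Theta^j(1)$. Hence $\Theta^j(1)=0$ for large $j$.

By induction on $p$, the map $f$ given by $G_2L_2^{\beta_2}\cdots G_pL_p^{\beta_p}w$ is differential along $(\varphi_2,\dots,\varphi_p)$, and so is each $\Theta^j(1)f$. By \eqref{eq:power}, the map $x^\beta\mapsto L_1^{\beta_1}f(x_2^{\beta_2}\cdots x_p^{\beta_p})$ is differential along $\varphi$. It remains to compose with $G_1$.
\end{proof}

\subsection{Structure maps}
A monomial basis identifies the Fock space $H_m^*$ with $R[[x_1,\dots,x_n]]^\rho$, where $X^\beta b_s$ corresponds to $x^\beta$ in the $s$-th summand. Modulo $\hbar$ this identification is $\cO$-linear. Write $L_c$ for left multiplication by $c\in H_m^*$.

\begin{lem}\label{left}
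Every $L_c$ is a differential operator.
\end{lem}

\begin{proof}
Moving $c$ to the right through $X^\beta$, we get
\begin{equation}\label{eq:move}
cX^\beta=\sum_\alpha\binom\beta\alpha X^{\beta-\alpha}c_\alpha .
\end{equation}
Here $c_\alpha$ is obtained from $c$ by applying $[\,\cdot\,,X_1]$ exactly $\alpha_1$ times, then $[\,\cdot\,,X_2]$ exactly $\alpha_2$ times, and so on. The $X_i$ are central modulo $\hbar$, so $c_\alpha\in\hbar^{|\alpha|}H_m^*$, and only finitely many $c_\alpha$ are nonzero.

Suppose that the $L_{X_i}$ are differential operators. By Lemma \ref{power}, so is the map $f_{\alpha,s}\colon x^\gamma\mapsto X^\gamma c_\alpha b_s$. By \eqref{eq:move}, $L_c$ equals $\sum_\alpha f_{\alpha,s}\partial^{(\alpha)}$ on the $s$-th summand. So it suffices to treat $c=X_i$.

We use induction on $m$. For $m=1$ we have $L_{X_i}=x_i$. For $m>1$, apply \eqref{eq:move} to $c=X_i$ and the factor $X_1^{\beta_1}\cdots X_{i-1}^{\beta_{i-1}}$ only, and write $c_\alpha=\hbar c'_\alpha$ for $\alpha\neq0$. On the $s$-th summand this gives
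\[
L_{X_i}=x_i+\sum_{\alpha\ne0}\hbar f'_{\alpha,s}\partial^{(\alpha)},\qquad
f'_{\alpha,s}(x^\gamma)=X_1^{\gamma_1}\cdots X_{i-1}^{\gamma_{i-1}}c'_\alpha X_i^{\gamma_i}\cdots X_n^{\gamma_n}b_s,
\]
where the sum is finite and $\alpha_j=0$ for $j\ge i$. By the induction hypothesis and Lemma \ref{power}, $f'_{\alpha,s}$ is a differential operator modulo $\hbar^{m-1}$. Hence $\hbar f'_{\alpha,s}$ is one modulo $\hbar^m$.
\end{proof}

\begin{lem}\label{structure}
The transpose of each of $\mathsf M,1,\Delta,\epsilon,S^{\pm1}$ is differential along the substitution given by the corresponding structure map of $\cO$. The identity of $H_m^*$, written in two monomial bases, is differential along the change of coordinates of $\cO$.
\end{lem}

\begin{proof}
The product, coproduct, antipode and counit of $H_m^*$ are given on monomials by
\begin{align*}
X^\beta b_s\otimes X^\gamma b_{s'}&\mapsto X^\beta b_sX^\gamma b_{s'},\\
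X^\beta b_s&\mapsto\Delta(X_1)^{\beta_1}\cdots\Delta(X_n)^{\beta_n}\Delta(b_s),\\
X^\beta b_s&\mapsto S^{\pm1}(b_s)S^{\pm1}(X_n)^{\beta_n}\cdots S^{\pm1}(X_1)^{\beta_1},\\
X^\beta b_s&\mapsto X_1(1)^{\beta_1}\cdots X_n(1)^{\beta_n}b_s(1).
\end{align*}
By Lemma \ref{left}, each of them has the form treated in Lemma \ref{power}. For the coproduct we apply Lemma \ref{left} to $H\otimes H$, for which the tensor square of a monomial basis is a monomial basis. The unit is the case $p=0$. A change of basis is given by $x'^\beta\mapsto X'^\beta b'_s$, which again has this form.
\end{proof}

\subsection{Rationality}
We recall the Lagrange--Good formula \cite{Go,Ge}. Let $a,g_1,\dots,g_p$ be power series in $x_1,\dots,x_p$ over a commutative ring. Let $\xi$ be the unique tuple of power series in $t_1,\dots,t_p$ without constant terms such that $\xi_j=t_jg_j(\xi)$. Then
\begin{equation}\label{eq:good}
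\sum_\beta t^\beta\,[x^\beta]\bigl(a\,g^\beta\bigr)=\frac{a(\xi)}{\det\bigl(1-t\,g'(\xi)\bigr)},
\end{equation}
where $[x^\beta]$ extracts a coefficient, $g'$ is the Jacobian matrix, and $t=\operatorname{diag}(t_j)$. Each coefficient of \eqref{eq:good} is a polynomial identity over $\Z$ in the coefficients of $a$ and $g$. So no condition on the ring or on $g(0)$ is needed.

\begin{lem}\label{trace}
Let $f\colon P\to P$ be differential along $\varphi$, and put $J=\varphi'(0)$. Then
\[
\sum_\beta t^\beta\,[x^\beta]f(x^\beta)\ \in\ R':=R[t]\bigl[\det(1-tJ)^{-1}\bigr]\subset R[[t]].
\]
If $f(g)=a\cdot g(\varphi)$, this series equals $a(0)/\det(1-tJ)$.
\end{lem}

\begin{proof}
We may assume that $f(g)=a\cdot(\partial^{(\alpha)}g)(\varphi)$. Take new variables $y_1,\dots,y_p$. Then $f(x^\beta)$ is the coefficient of $y^\alpha$ in $a\,(\varphi+y)^\beta$. So our series is the coefficient of $y^\alpha$ in \eqref{eq:good} for $g=\varphi+y$. The equation for $\xi$ reads
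\[
\xi=(1-tJ)^{-1}t\,\bigl(y+\varphi(\xi)-J\xi\bigr).
\]
Since $\varphi(x)-Jx$ has no terms of degree less than two, iteration solves it in $R'[[y]]$, with $\xi=0$ at $y=0$. The denominator in \eqref{eq:good} equals $\det(1-tJ)$ at $y=0$, so it is a unit of $R'[[y]]$. Hence the right hand side of \eqref{eq:good} lies in $R'[[y]]$. Setting $y=0$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
Each edge of $N$ is an input of one vertex and an output of one vertex. So the tensor product of all vertices is an endomorphism $\Phi$ of $H_m^{\otimes\cE}$, and the weights of the states are its diagonal entries. By Lemma \ref{structure}, $\Phi^*$ is differential along a substitution $\varphi$ in the variables $x_{e,i}$.

The product of $\cO$ sends $x_i\otimes1$ and $1\otimes x_i$ to $x_i$, and the counit kills $x_i$. By the counit and antipode axioms,
\[
\Delta(x_i)=x_i\otimes1+1\otimes x_i+\cdots,\qquad S^{\pm1}(x_i)=-x_i+\cdots,
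\]
where the dots are terms of degree at least two. Hence $\varphi'(0)=A_N\otimes1_n$, and $\det(1-\mathbf t\varphi'(0))=\mathbf D_N(\mathbf t)$. The first assertion follows from Lemma \ref{trace}, applied to the $(s,s)$ entry of $\Phi^*$.

Modulo $\hbar$, the subalgebra $\cO$ is central, so $\Phi^*(gw)=g(\varphi)\Phi^*(w)$ for $g\in\cO^{\widehat\otimes\cE}$. Thus $\Phi^*$ has order zero. By Lemma \ref{free}, its matrix at $x=0$ is the transpose of the map $\Phi$ for $u$, whose trace is $Z(N;u)$. The second assertion follows from the last part of Lemma \ref{trace}.
\end{proof}

\begin{prop}\label{basis}
If $\delta_N\neq0$ in $\K$, then $Z(N;H)$ does not depend on the monomial basis.
\end{prop}

\begin{proof}
Let $N'$ be obtained by dividing each edge of $N$ into three. Use a first monomial basis on the outer edges and a second one on the middle edges. By Lemma \ref{structure}, $\Phi^*$ is again differential along a substitution. Its Jacobian matrix is conjugate to $A_{N'}\otimes1_n$ by a block diagonal matrix with one block for each edge. Hence, after setting $t_{e,i}=t_e$, the determinant in Lemma \ref{trace} is $D_{N'}(t)^n$, and this mixed state series is summable.

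Neither the middle edges nor the outer edges contain an oriented cycle. Setting the middle variables to $1$ gives the state series, in the first basis, of a subdivision of $N$. Setting the outer variables to $1$ gives the state series of $N$ in the second basis. By Lemma \ref{specialize}, the two sums agree.
\end{proof}

\section{Quantum Borel subalgebra}\label{sec:borel}

\subsection{Definition}
Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with $n_+$ positive roots and Borel subalgebra $\mathfrak b$. Let $(a_{ij})$ be its Cartan matrix and $Q=\bigoplus\Z\alpha_i$ its root lattice, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $d_i=1$ for short roots. Define a bilinear form on $Q$ by
\[
\la\alpha_i,\alpha_i\ra=d_i,\qquad \la\alpha_i,\alpha_j\ra=(\alpha_i,\alpha_j),\quad \la\alpha_j,\alpha_i\ra=0\quad(i<j).
\]
Then $\la\mu,\nu\ra+\la\nu,\mu\ra=(\mu,\nu)$, and both $\la\alpha_i,Q\ra$ and $\la Q,\alpha_i\ra$ lie in $d_i\Z$.

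Let $\mathbf f$ be Lusztig's $Q$-graded algebra over $\Z[v^{\pm1}]$, generated by the divided powers $\theta_i^{(k)}$ \cite{Lu}. Its weight spaces are free, and its Hilbert series with respect to the height is $\prod_{\alpha>0}(1-t^{\hgt\alpha})^{-1}$. We write $|x|$ for the weight of $x$. Multiply the product $xx'$ by $v^{\la|x|,|x'|\ra}$, and each term $x_{(1)}\otimes x_{(2)}$ of the coproduct by $v^{-\la|x_{(1)}|,|x_{(2)}|\ra}$. The quantum Serre relations then have coefficients in $\Z[q^{\pm1}]$, where $q=v^2$. So the $\theta_i^{(k)}$ generate a form $B=\bigoplus_\mu B_\mu$ over $\Z[q^{\pm1}]$, which is Ringel's form \cite{Ri}. Each $B_\mu$ is finitely generated and projective. The algebra $B$ is a connected graded braided Hopf algebra, with braiding $x\otimes x'\mapsto q^{\la|x|,|x'|\ra}x'\otimes x$, bijective antipode $S_B$, and coproduct
\[
\Delta_B(\theta_i^{(k)})=\sum_{a+b=k}\theta_i^{(a)}\otimes\theta_i^{(b)}.
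\]
For $x\in B$, Sweedler's notation will refer to $\Delta_B$.

Let $\zeta\in\C$ be a root of unity of order $d\geq1$. Put
\[
l_i=d/\gcd(d,d_i),\qquad Q_d=\bigoplus l_i\Z\alpha_i,\qquad\Lambda_d=Q/Q_d,\qquad\mathfrak h=Q\otimes\C.
\]
Both $\la Q_d,Q\ra$ and $\la Q,Q_d\ra$ lie in $d\Z$. Set $q=\zeta e^\hbar$. We define $U_\zeta$ to be the $\hbar$-adic completion of $B\otimes_{\Z[q^{\pm1}]}(\C[\Lambda_d]\otimes\operatorname{Sym}\mathfrak h)[[\hbar]]$, with the following Hopf structure. The elements $g_j$, $j\in\Lambda_d$, are grouplike. The generators $z_y$, $y\in\mathfrak h$, of $\operatorname{Sym}\mathfrak h$ are primitive and commute with the $g_j$. For $x\in B_\mu$,
\[
g_jx=\zeta^{\la j,\mu\ra}xg_j,\qquad[z_y,x]=\la y,\mu\ra x,\qquad\Delta(x)=x_{(1)}K_{|x_{(2)}|}\otimes x_{(2)},
\]
where $K_\nu=g_\nu e^{\hbar z_\nu}$. Since $K_\nu x=q^{\la\nu,\mu\ra}xK_\nu$, this is the usual bosonization of $B$, and $S(x)=K_{-\mu}S_B(x)$. For $\zeta=1$ it is a quantized enveloping algebra of $\mathfrak b$.

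It is convenient to use generating functions. Let $\lambda=(j,y)$, where $j\in\Lambda_d$ and $y=\sum y_i\alpha_i$ has formal coordinates $y_i$. For $x\in B_\mu$, put
\[
\{x,\lambda\}=xK_{-\mu}\,g_je^{z_y},\qquad\bar\mu=(\mu,\hbar\mu),\qquad\chi(\lambda,\mu)=\zeta^{\la j,\mu\ra}e^{\la y,\mu\ra}.
\]
Then $\chi(\bar\nu,\mu)=q^{\la\nu,\mu\ra}$, and for $x'\in B_{\mu'}$ we have
\begin{equation}\label{eq:borel}
\begin{aligned}
\{x,\lambda\}\{x',\lambda'\}&=\chi(\lambda-\bar\mu,\mu')\,\{xx',\lambda+\lambda'\},\\
\Delta\{x,\lambda\}&=\{x_{(1)},\lambda\}\otimes\{x_{(2)},\lambda-\overline{|x_{(1)}|}\},\\
S\{x,\lambda\}&=\chi(-\lambda,\mu)\,\{S_Bx,\bar\mu-\lambda\},\\
S^{-1}\{x,\lambda\}&=\chi(\bar\mu-\lambda,\mu)\,\{S_B^{-1}x,\bar\mu-\lambda\}.
\end{aligned}
\end{equation}

\subsection{Quantum Frobenius map}
Let $B_\zeta$ be the specialization of $B$ to $\C$ at $q=\zeta$. Let $\bar B$ be its quotient by the ideal generated by the $\theta_i^{(k)}$ with $l_i\nmid k$. The next lemma is a form of Lusztig's quantum Frobenius map \cite[Chapter 35]{Lu}; for arbitrary orders see also \cite{Le,Ne}. Since a few small orders are excluded in \cite{Lu}, we give a proof, based on Lusztig's description of simple modules there. In this section $B_\zeta^*$ and $\bar B^*$ denote graded duals.

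\begin{lem}\label{frob}
We have $\bar B=U(\mathfrak l)$ for a graded Lie algebra $\mathfrak l$ of dimension $n_+$, and $B_\zeta^*$ is free of finite rank over the polynomial ring $\bar B^*$.
\end{lem}

\begin{proof}
By the formula for $\Delta_B$, the ideal above is a coideal. The weights of $\bar B$ lie in $Q_d$, so its braiding is trivial. Since $(\theta_i^{(l_i)})^k=k!\,\theta_i^{(kl_i)}$ in $B_\zeta$, it is generated by the primitive elements $\theta_i^{(l_i)}$. Hence $\bar B=U(\mathfrak l)$ for a positively graded Lie algebra $\mathfrak l$. The part of $B_\zeta$ of height at most $k$ has dimension $O(k^{n_+})$, so $\dim\mathfrak l\le n_+$.

For the opposite inequality, specialize $v$ to a square root of $\zeta$ and put $v_i=v^{d_i}$. Let $V$ be the finite dimensional simple module of Lusztig's quantum group whose highest weight $\omega$ satisfies $\omega(\alpha_i^\vee)=kl_i$ for all $i$. Note that $l_i$ divides $\eta(\alpha_i^\vee)$ for every $\eta\in\omega-Q_d$.

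We claim that all weights of $V$ lie in $\omega-Q_d$. Otherwise take a weight outside this set which is as high as possible. The lowering operators are generated by the $F_i^{(l_i)}$ and the $F_i$ with $l_i>1$. So this weight space is spanned by vectors $F_iw$, where $l_i>1$ and $w$ has a weight $\eta\in\omega-Q_d$. For $a\ge1$, the vector $E_j^{(a)}F_iw$ vanishes by its weight unless $j=i$ and $l_i\mid a-1$. In that case
\[
E_i^{(a)}F_iw=F_iE_i^{(a)}w+[\eta(\alpha_i^\vee)+a-1]_{v_i}E_i^{(a-1)}w=0,
\]
because $E_i^{(a)}w$ vanishes by its weight and the quantum integer is zero. As $V$ is simple, $F_iw=0$. This contradiction proves the claim.

Consequently $E_i^{(a)}$ and $F_i^{(a)}$ act as zero unless $l_i\mid a$. On the weight space of $\eta=\omega-\nu$, the commutation relations reduce to
\[
[E_i^{(l_i)},F_j^{(l_j)}]=\delta_{ij}\begin{bmatrix}\eta(\alpha_i^\vee)\\ l_i\end{bmatrix}_{v_i}=\pm\,\delta_{ij}\,v^{(l_i\alpha_i,\nu)}\,\frac{\eta(\alpha_i^\vee)}{l_i},
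\]
with a sign independent of $\nu$. On this weight space, multiply $E_i^{(l_i)}$ by the sign $v^{\la\nu,l_i\alpha_i\ra}$ and $F_i^{(l_i)}$ by the sign $v^{\la l_i\alpha_i,\nu\ra}$. Up to constant signs, the new operators satisfy the Chevalley relations for the matrix $(a_{ij}l_j/l_i)$, which is $(a_{ij})$ or its transpose. The Serre relations follow because $V$ is finite dimensional. By Weyl's dimension formula, $\dim V\ge(k+1)^{n_+}$. On the other hand, as a graded vector space $V$ is a quotient of the part of $\bar B$ of height $O(k)$. Hence $\dim\mathfrak l=n_+$.

The coaction $B_\zeta\to\bar B\otimes B_\zeta$ is a map of ordinary algebras, since $\bar B$ braids trivially with $B_\zeta$. So $B_\zeta^*$ is a connected graded module coalgebra over $\bar B^*$, and it contains $\bar B^*$. Such a module is free \cite[Theorem 4.4]{MM}. The Hilbert series of a homogeneous basis is a quotient of two series with poles of order $n_+$ at $t=1$. It is thus bounded as $t\to1$, and the basis is finite.
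\end{proof}

\begin{prop}\label{borelac}
For every root of unity $\zeta$, the Hopf algebra $U_\zeta$ is almost classical of growth $\dim\mathfrak b=n_++r$.
\end{prop}

\begin{proof}
Extend $B_\zeta\to\bar B$ to a Hopf algebra map $\pi\colon U_\zeta/\hbar U_\zeta\to U(\mathfrak l\rtimes\mathfrak h)$ by $g_j\mapsto1$ and $z_y\mapsto y$. Then \textbf{A1} holds. The two sides of \textbf{A2} are algebra maps which agree on $g_j$ and $z_y$. Since $g_{l_i\alpha_i}=1$, both send $\theta_i^{(k)}$ to $\sum_{l_i\mid a}\pi(\theta_i^{(a)})\otimes\theta_i^{(k-a)}$. So \textbf{A2} holds.

Take homogeneous generators of $\bar B^*$ and a homogeneous basis of $B_\zeta^*$ over $\bar B^*$. Lift them to homogeneous functionals $X_1,\dots,X_{n_+}$ and $b_s$ on $B\otimes\C[[\hbar]]$. We extend such a functional $f$ to $U_\zeta$ by $f\{x,\lambda\}=f(x)$. We extend a function $g$ of $\lambda$ by $g\{x,\lambda\}=\epsilon(x)g(\lambda)$. Examples of the latter are the coordinates $y_i$ and the indicator functions $1_j$, $j\in\Lambda_d$. By \eqref{eq:borel},
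\[
(gf)\{x,\lambda\}=g(\lambda)f(x),\qquad(fg)\{x,\lambda\}=f(x)g(\lambda-\bar\mu).
\]
The weights of the $X_i$ lie in $Q_d$, so the $X_i$ commute with the $1_j$. Therefore
\begin{equation}\label{eq:monomial}
\bigl(y^\gamma X^\beta\,1_jb_s\bigr)\{x,(j',y)\}=y^\gamma\,\delta_{jj'}\,(X^\beta b_s)(x).
\end{equation}
These functionals form a topological basis of $U_\zeta^*$. Modulo $\hbar$, the $y_i$ and $X_i$ are coordinates of $\cO$, so the finitely many $1_jb_s$ form a basis over $\cO$. This gives \textbf{A3}, and shows that \eqref{eq:monomial} defines a monomial basis.
\end{proof}

The kernel $u_\zeta$ is the \emph{small quantum Borel subalgebra}. For $\mathfrak{sl}_2$ it is generated by $\theta$ and $K$, with $K\theta=\zeta\theta K$, $\theta^d=0$, $K^d=1$ and $\Delta(\theta)=\theta\otimes1+K\otimes\theta$. This is the algebra $u_\zeta(\mathfrak{sl}_2^+)$ of \cite{MST2}.

\subsection{Unification}
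For $h\ge1$ consider the cyclotomic completion
\[
\widehat{\mathcal R}_h=\varprojlim_m\ \Z[1/h][q]\big/\bigl((1-q)(1-q^2)\cdots(1-q^m)\bigr).
\]
For every root of unity $\zeta$, the substitution $q=\zeta e^\hbar$ defines a ring map $\widehat{\mathcal R}_h\to\C[[\hbar]]$, which we call the \emph{expansion at $\zeta$}.

\begin{thm}\label{unified}
Let $\mathfrak g$ be any simple Lie algebra, and let $(M,\sigma)$ be a framed rational homology $3$-sphere with $|H_1(M)|=h$. There is a unique $I(M,\sigma)\in\widehat{\mathcal R}_h$ whose expansion at every root of unity $\zeta$ is $Z(M,\sigma;U_\zeta)$. In particular, for every $\zeta$,
\[
Z(M,\sigma;u_\zeta)=\delta^{\dim\mathfrak b}\,I(M,\sigma)\big|_{q=\zeta},\qquad\delta=\pm h.
\]
\end{thm}

\begin{proof}
The last formula follows from the first assertion and Theorem \ref{main}. We prove the first assertion for any closed network $N$ with $\delta=\delta_N=\pm h$. Pairings of $\cE$-tuples are summed over the edges.

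\smallskip\noindent
\textbf{Summation over the Cartan part.}
Fix weights $\mu=(\mu_e)_{e\in\cE}$. By \eqref{eq:borel}, the diagonal block of $\Phi$ with these weights has the form
\[
\{x,\lambda\}\longmapsto\chi(\lambda,G\mu)\,\{\Phi_\mu x,\ A\lambda+G'\bar\mu\},\qquad x\in\textstyle\bigotimes_eB_{\mu_e},\quad\lambda=(\lambda_e).
\]
Here $G$ and $G'$ are integer matrices depending only on $N$, and $\Phi_\mu$ is a $\Z[q^{\pm1}]$-linear map independent of $\zeta$. Put
\[
w(\mu)=\tr\Phi_\mu\in\Z[q^{\pm1}],\qquad\Sigma_d(\mu)=\{j\in\Lambda_d^\cE\mid j=Aj+G'\mu\}.
\]

Use the monomial basis \eqref{eq:monomial}. Let $Z(t,\tau)$ be the generating series of the weights of states, in which $t$ records $\hgt\mu=\sum_e\hgt\mu_e$ and $\tau$ records the total degree in $y$. It arises from the $Z_{N,s}$ by substituting $t^{\hgt X_i}$ or $\tau$ for the variables, multiplying by powers of $t$, and adding. By Proposition \ref{rational}, modulo any power of $\hbar$ it becomes a polynomial after multiplication by
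\[
P_\zeta(t)\det(1-\tau A)^{kr},\qquad P_\zeta(t)=\prod_{i=1}^{n_+}\det(1-t^{\hgt X_i}A)^k,
\]
for some $k$. Its sum is $Z(N;U_\zeta)$. The contribution of $\mu$ to $Z(t,\tau)$ is
\[
t^{\hgt\mu}\,w(\mu)\sum_{j\in\Sigma_d(\mu)}\zeta^{\la j,G\mu\ra}\ \sum_\gamma\tau^{|\gamma|}\,[y^\gamma]\Bigl(e^{\la y,G\mu\ra}(Ay+\hbar G'\mu)^\gamma\Bigr).
\]
By \eqref{eq:good}, the sum over $\gamma$ equals $e^{\la\xi,G\mu\ra}\det(1-\tau A)^{-r}$, where $\xi=\hbar\tau(1-\tau A)^{-1}G'\mu$. Now sum each coefficient of $t$ at $\tau=1$. With $\kappa=(1-A)^{-1}G'\mu\in(Q\otimes\Z[1/h])^\cE$, we obtain
\begin{equation}\label{eq:Y}
Y_\zeta(t)=\delta^{-r}\sum_\mu t^{\hgt\mu}\,w(\mu)\sum_{j\in\Sigma_d(\mu)}\zeta^{\la j,G\mu\ra}e^{\hbar\la\kappa,G\mu\ra}.
\end{equation}
Summation is linear. So, modulo the given power of $\hbar$, the product $P_\zeta Y_\zeta$ is a polynomial, and the sum of $Y_\zeta$ is $Z(N;U_\zeta)$.

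\smallskip\noindent
\textbf{Integrality of the coefficients.}
We split the coefficient ring and adjoin roots of $q$, following the idea of \cite{BBL}. Write each order as $d=cd'$, where $c$ divides a power of $h$ and $d'$ is prime to $h$. We call $c$ the \emph{$h$-part} of $d$. The resultant of two distinct cyclotomic polynomials is $\pm1$, unless the ratio of their indices is a power of a prime, in which case it is, up to sign, a power of that prime. So cyclotomic polynomials whose indices have different $h$-parts are comaximal in $\Z[1/h][q]$. For fixed $m$, it follows that
\[
\Z[1/h][q]\big/\bigl((1-q)\cdots(1-q^m)\bigr)=\prod_c\mathcal R_c,\qquad\mathcal R_c=\Z[1/h][q]/(\Psi_c),
\]
where $\Psi_c$ collects the cyclotomic factors whose index has $h$-part $c$. Since $\Psi_c$ is monic, the expansions at its roots give an embedding
\begin{equation}\label{eq:embed}
\mathcal R_c\hookrightarrow\prod_{\Psi_c(\zeta)=0}\C[\hbar]/(\hbar^{m_\zeta}),
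\end{equation}
where $m_\zeta$ is the multiplicity of $\zeta$.

Fix $c$, and choose $\ell$ prime to $h$ such that $q^{c\ell}-1$ is nilpotent in $\mathcal R_c$. Given $a\in\Z/c$ and $a'\in\Z[1/h]$, choose an integer $k$ with $k\equiv a\pmod c$ and $k\equiv a'\pmod\ell$. Then $b=(a'-k)/c\ell$ and all its binomial coefficients lie in $\Z[1/h]$. Put
\[
q^{(a,a')}=q^k\sum_{i\ge0}\binom bi(q^{c\ell}-1)^i\in\mathcal R_c.
\]
Its expansion at a root $\zeta$ of $\Psi_c$ is $\zeta^ke^{a'\hbar}$. Define
\[
Y(t)=\delta^{-r}\sum_\mu t^{\hgt\mu}\,w(\mu)\sum_{j\in\Sigma_c(\mu)}q^{(\la j,G\mu\ra,\,\la\kappa,G\mu\ra)}\ \in\mathcal R_c[[t]].
\]
Let $\zeta$ be a root of $\Psi_c$, of order $d=cd'$. Then $\Lambda_d=\Lambda_c\times\Lambda_{d'}$, and so $\Sigma_d(\mu)=\Sigma_c(\mu)\times\Sigma_{d'}(\mu)$. Since $1-A$ is invertible modulo $d'$, the set $\Sigma_{d'}(\mu)$ consists only of the reduction of $\kappa$. Comparing with \eqref{eq:Y}, we see that the expansion of $Y$ at $\zeta$ is $Y_\zeta$.

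\smallskip\noindent
\textbf{Gluing.}
Let $P\in\Z[t]$ be the product of the $P_\zeta$ over the roots of $\Psi_c$, each chosen for the modulus $\hbar^{m_\zeta}$. Then $PY$ becomes a polynomial in each factor of \eqref{eq:embed}, so it is a polynomial. As $P(1)$ is a power of $\delta$, the series $Y$ is summable over $\mathcal R_c$. Its sum expands to $Z(N;U_\zeta)$ modulo $\hbar^{m_\zeta}$ at each root $\zeta$ of $\Psi_c$. By \eqref{eq:embed}, it is the only element with this property. These elements, for all $c$, are therefore compatible as $m$ grows. They define the required element of $\widehat{\mathcal R}_h$, which is unique for the same reason.
\end{proof}

\begin{rem}
The theorem shows that $Z(M,\sigma;U_1)\in\Z[1/h][[q-1]]$. Moreover, by \cite[Section 4]{Ha1}, the expansion at $q=1$ is injective on the completion of $\Z[1/h][q]$ along the cyclotomic polynomials of index prime to $h$. So the invariant of the quantized enveloping algebra $U_1$ determines the finite dimensional invariants $Z(M,\sigma;u_\zeta)$ of \cite{MST2} for all $\zeta$ of order prime to $h$.
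\end{rem}

\begin{ex}
Let $\mathfrak g=\mathfrak{sl}_2$ and let $N$ be the network $\tr(S)$, so that $A=-1$ and $\delta=2$. For $\mu=k\alpha$ we have $w(\mu)=(-1)^kq^{k(k-1)/2}$, $G=-1$, $G'=1$ and $\kappa=\mu/2$. If $d$ is odd, then $\Sigma_d(\mu)$ has one element. If $d$ is even, it has two elements for even $k$ and none for odd $k$. Hence \eqref{eq:Y} is $\frac12\sum_k(-q^{-1/2}t)^k$ or $\sum_kq^{-k}t^{2k}$, respectively, and
\[
Z(N;U_\zeta)=\frac1{2(1+q^{-1/2})}\quad(d\text{ odd}),\qquad Z(N;U_\zeta)=\frac1{1-q^{-1}}\quad(d\text{ even}).
\]
In the first formula, $q^{1/2}=\zeta^{(d+1)/2}e^{\hbar/2}$. At $q=-1$, multiplication by $\delta^2=4$ gives $2$, which is the trace of the antipode of Sweedler's algebra $u_{-1}$.
\end{ex}

\begin{thebibliography}{MST2}
\bibitem[BS]{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
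\bibitem[BV]{BV} D. Bar-Natan and R. van der Veen, \emph{Perturbed Gaussian generating functions for universal knot invariants}, arXiv:2109.02057.
\bibitem[BBL]{BBL} A. Beliakova, I. B\"uhler and T.T.Q. L\^e, \emph{A unified quantum $SO(3)$ invariant for rational homology $3$-spheres}, Invent. Math. 185 (2011).
\bibitem[BP]{BP} R. Benedetti and C. Petronio, \emph{Branched standard spines of $3$-manifolds}, Lecture Notes in Math. 1653, Springer, 1997.
\bibitem[GKS]{GKS} S. Garoufalidis, R. Kashaev and S. Suzuki, \emph{Combinatorial description of closed $3$-manifolds via ordered ideal triangulations}, arXiv:2605.29443.
\bibitem[Ge]{Ge} I.M. Gessel, \emph{A combinatorial proof of the multivariable Lagrange inversion formula}, J. Combin. Theory Ser. A 45 (1987).
\bibitem[Go]{Go} I.J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. 56 (1960).
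\bibitem[Ha1]{Ha1} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. 40 (2004).
\bibitem[Ha2]{Ha2} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008).
\bibitem[HL]{HL} K. Habiro and T.T.Q. L\^e, \emph{Unified quantum invariants for integral homology spheres associated with simple Lie algebras}, Geom. Topol. 20 (2016).
\bibitem[HuL]{HuL} V. Huynh and T.T.Q. L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, J. Math. Sci. 146 (2007).
\bibitem[Ka]{Ka} R.M. Kashaev, \emph{The Heisenberg double and the pentagon relation}, St. Petersburg Math. J. 8 (1997).
\bibitem[KM]{KM} R. Kirby and P. Melvin, \emph{Canonical framings for $3$-manifolds}, Turkish J. Math. 23 (1999).
\bibitem[Ku]{Ku} G. Kuperberg, \emph{Noninvolutory Hopf algebras and $3$-manifold invariants}, Duke Math. J. 84 (1996).
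\bibitem[LMO]{LMO} T.T.Q. L\^e, J. Murakami and T. Ohtsuki, \emph{On a universal perturbative invariant of $3$-manifolds}, Topology 37 (1998).
\bibitem[Le]{Le} S. Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, arXiv:1406.0865.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.
\bibitem[MST1]{MST1} S.M. Mihalache, S. Suzuki and Y. Terashima, \emph{The Heisenberg double of involutory Hopf algebras and invariants of closed $3$-manifolds}, arXiv:2104.03037.
\bibitem[MST2]{MST2} S.M. Mihalache, S. Suzuki and Y. Terashima, \emph{Quantum invariants of closed framed $3$-manifolds based on ideal triangulations}, arXiv:2209.07378.
\bibitem[MM]{MM} J.W. Milnor and J.C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem[Ne]{Ne} C. Negron, \emph{Quantum Frobenius and modularity for quantum groups at arbitrary roots of $1$}, arXiv:2311.13797.
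\bibitem[Ri]{Ri} C.M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).
\end{thebibliography}

\end{document}
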